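\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Remark}[Theorem]{Remark}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\diff{\operatorname{Diff}}
\def\supp{\operatorname{Supp}}
\def\Id{\operatorname{Id}}
\def\ud{\,\mathrm{d}}

\begin{document}

\title{Atomic center disintegrations of non-hyperbolic measures of DA maps, without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tahzibi and Zhang proved that, for a partially hyperbolic diffeomorphism of $\TT^3$ homotopic to Anosov, an ergodic measure with zero center exponent is carried by a set with at most two points on every center leaf. We give a short proof, in which their entropy argument is replaced by a comparison of the lengths of nested center segments.

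\medskip
\noindent{\bf Mathematics Subject Classification (2020).} 37D30, 37A05, 37C40.\\
{\bf Keywords.} Derived from Anosov diffeomorphism, center foliation, zero Lyapunov exponent, atomic disintegration.
\end{abstract}

\section{Introduction}

\subsection{Background}

An invariant measure of a partially hyperbolic diffeomorphism, even a smooth one, may be carried by a set having only finitely many points on each center leaf. Ruelle and Wilkinson~\cite{RW} found this behavior in the examples of Shub and Wilkinson~\cite{SW}, where the center leaves are circles and the center exponent is non-zero. For conservative perturbations of time-one maps of geodesic flows on negatively curved surfaces, Avila, Viana and Wilkinson~\cite{AVW} showed that the center disintegration of the volume is either atomic or Lebesgue.

For derived from Anosov diffeomorphisms of $\TT^3$ there is no such dichotomy~\cite{V}, but several sufficient conditions for atomicity are known. One is that the center exponent of the measure and that of the linear part have opposite signs: see Ponce, Tahzibi and Var\~ao~\cite{PTV1} for the volume, and Viana and Yang~\cite{VY} for general ergodic measures. Another is that the measure lives on the center segments collapsed by the semi-conjugacy to the linear part~\cite{PTV2,CT}.

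Tahzibi and Zhang~\cite{TZ} proved that a vanishing center exponent is also sufficient, for any ergodic measure and in the $C^1$ category. Their main step is that zero exponent forces zero entropy along the center. Related results comparing exponents with entropy along foliations of $C^1$ diffeomorphisms can be found in~\cite{WWZ,SY,GTY,T}. The purpose of this note is to prove the theorem of~\cite{TZ} by an elementary argument which involves no entropy.

\subsection{Statement of the results}

We call $f\in\diff^1(\TT^3)$ \emph{partially hyperbolic} if $Df$ preserves a continuous splitting $E^s\oplus E^c\oplus E^u$ into line bundles and, for some $N\geq1$ and all $x$, both $1$ and $\|Df^N|_{E^c(x)}\|$ lie in the open interval $\big(\|Df^N|_{E^s(x)}\|,\|Df^N|_{E^u(x)}\|\big)$. It is \emph{derived from Anosov} (DA) if its linear part $A\in GL(3,\ZZ)$ is hyperbolic. In this case $f$ has a center foliation $\cF^c$, which is orientable, and $A$ has three real eigenvalues of distinct moduli (see Section~\ref{s.DA}). We write $\sigma\neq1$ for the middle modulus.

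The \emph{center exponent} of an ergodic probability measure $\nu$ is
$$\lambda^c(f,\nu)=\int\log\|Df|_{E^c}\|\ud\nu,$$
and $\nu$ is \emph{non-hyperbolic} if this number is zero.

\begin{theoremalph}\label{t.main}
Let $f\in\diff^1(\TT^3)$ be a partially hyperbolic DA diffeomorphism. Let $\nu$ be an ergodic measure which is non-hyperbolic or, more generally, satisfies $\lambda^c(f,\nu)\cdot\log\sigma\leq0$. Then some Borel set of full $\nu$-measure contains at most two points of every center leaf. If $f$ preserves the orientation of $\cF^c$, then ``two'' can be replaced by ``one''.
\end{theoremalph}

\begin{Remark}
The non-hyperbolic case is Theorem A of~\cite{TZ}, and the case of opposite signs goes back to~\cite{PTV1,VY}. Our contribution is the proof, which treats both cases at once.
\end{Remark}

Volume preserving $C^{1+\alpha}$ partially hyperbolic DA diffeomorphisms of $\TT^3$ are ergodic~\cite{GS}. Applying this fact and Theorem~\ref{t.main} to $f^2$, one recovers the corollary stated in~\cite{TZ}.

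\begin{Corollary}
If a $C^{1+\alpha}$ partially hyperbolic DA diffeomorphism $f$ of $\TT^3$ preserves the volume, and the volume has zero center exponent, then some set of full volume contains at most one point of every center leaf.
\end{Corollary}

\subsection{Lengths in place of entropy}

Let $\pi$ be the semi-conjugacy from $f$ to $A$. As in~\cite{TZ}, there are two steps: after removing a null set, each center leaf contains points of at most one fiber of $\pi$, and each fiber contains at most two points.

The difficulty lies in the first step. In~\cite{TZ} it is carried out with increasing subordinate partitions, the leafwise Shannon--McMillan--Breiman theorem of~\cite{LY}, and the descriptions of zero and positive leafwise entropy from~\cite{VY}. These are combined with a distortion estimate, a control of return times and a counting argument. None of this is needed here.

Instead, suppose that $\sigma>1$ and let $\ell_k(x)$ be the length of the center segment which is the $\pi$-preimage of the linear center segment of radius $\sigma^{-k}$ around $\pi(x)$. The invariance of $\nu$ and the bounded convergence theorem show that $\ell_k/\ell_{k+1}\to1$ in measure. So, at suitable times in the past of a typical point, a small segment around it takes up more than half of the length of a much larger one. This cannot happen simultaneously for two disjoint small segments.

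Two earlier ideas are related to this argument. Obtaining atoms by looking at a leaf in the remote past is familiar for non-zero exponents~\cite{RW}. The ratios $\ell_k/\ell_{k+1}$ imitate the description of entropy as the decay rate of leafwise measures~\cite{LY,EL}, with arc length in the place of those measures.

The second step is a condensed form of the order argument in~\cite{TZ}. Its principle is classical for monotone skew products with one-dimensional fibers, see~\cite[Section 1.8]{Ar}.

\section{Preliminaries}

The proof relies on two standard results, both also used in~\cite{TZ}: the existence of conditional measures, and the topological description of DA diffeomorphisms. We state them, and then define the segments whose lengths will be compared.

\subsection{Conditional measures on the fibers of a map}

\begin{Theorem}[\cite{Ro}]\label{t.rokhlin}
Let $\pi:X\to Y$ be a continuous map of compact metric spaces and $\nu$ a Borel probability measure on $X$. There are probability measures $\{\nu_x\}_{x\in X}$ on $X$, with $\nu_x$ depending only on $\pi(x)$, such that
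\begin{itemize}
\item $\nu_x\big(\pi^{-1}(\pi(x))\big)=1$ for $\nu$-a.e.\ $x$;
\item for each Borel set $B$, the function $x\mapsto\nu_x(B)$ is Borel and its $\nu$-integral is $\nu(B)$.
\end{itemize}
Any two such families agree $\nu$-almost everywhere.
\end{Theorem}

\subsection{The semi-conjugacy of a DA diffeomorphism}\label{s.DA}

The facts below are gathered in~\cite[Section 2]{HS} and~\cite[Section 2]{GSXZ}. For the monotonicity, see~\cite[Proposition 2.2]{HS}.

\begin{Theorem}[\cite{F,BI,Ha,U,Po,HP}]\label{t.structure}
Let $f\in\diff^1(\TT^3)$ be a partially hyperbolic DA diffeomorphism with linear part $A$, and let $F$ be a lift of $f$ to $\RR^3$.
\begin{enumerate}
\item The eigenvalues of $A$ are real and have distinct moduli. We denote the middle eigenline by $E^c_A$.
\item There is a unique $f$-invariant foliation $\cF^c$ tangent to $E^c$. Its lift $\widetilde\cF^c$ is quasi-isometric: for some $Q>0$, any segment of a leaf with endpoints $p,q$ has length at most $Q\|p-q\|+Q$.
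\item There is a continuous map $H:\RR^3\to\RR^3$ such that $H\circ F=A\circ H$ and $H-\Id$ is $\ZZ^3$-periodic.
\item $H$ maps each leaf of $\widetilde\cF^c$ onto a line parallel to $E^c_A$, and distinct leaves onto distinct lines. For suitable orientations of $\widetilde\cF^c$ and $E^c_A$, it is non-decreasing along every leaf.
\end{enumerate}
\end{Theorem}

Since $H$ commutes with integer translations, the orientation of $\widetilde\cF^c$ descends to $\cF^c$, and $H$ induces a map $\pi:\TT^3\to\TT^3$ with $\pi\circ f=A\circ\pi$. We write $\Gamma_x=\pi^{-1}(\pi(x))$ for the fiber through $x$. By the last item, $\Gamma_x$ is a point or a compact center segment. As $A$ is invertible, $f(\Gamma_x)=\Gamma_{f(x)}$.

\subsection{Nested center segments}

Passing from $f$ to $f^{-1}$ keeps $\cF^c$ and $\pi$, and changes the signs of both $\lambda^c(f,\nu)$ and $\log\sigma$. Hence \emph{we assume from now on that $\sigma>1$}. The hypothesis of Theorem~\ref{t.main} then reads $\lambda^c(f,\nu)\leq0$.

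The line $E^c_A$ contains no non-zero integer vector, because a rational eigenvalue of $A$ would be $\pm1$. So each leaf of $\widetilde\cF^c$ projects injectively to $\TT^3$. For $y\in\cF^c(x)$, take lifts $\tilde x,\tilde y$ on a common leaf and put
$$\rho(x,y)=\|H(\tilde x)-H(\tilde y)\|.$$
This is a pseudo-distance on each center leaf. It vanishes exactly when $y\in\Gamma_x$, and
\begin{equation}\label{e.scale}
\rho(f(x),f(y))=\sigma\,\rho(x,y).
\end{equation}
Denoting arc length by $|\cdot|$, we define for $k\in\ZZ$
$$I_k(x)=\big\{y\in\cF^c(x):\rho(x,y)\leq\sigma^{-k}\big\},\qquad \ell_k(x)=|I_k(x)|.$$

\begin{Lemma}\label{l.segments}
The sets $I_k(x)$ are compact center segments which decrease to $\Gamma_x$ as $k\to+\infty$, and $f(I_{k+1}(x))=I_k(f(x))$. For each $k$, the function $\log\ell_k$ is Borel and bounded.
\end{Lemma}

\begin{proof}
The first sentence follows from item 4 of Theorem~\ref{t.structure} and from~\eqref{e.scale}. Let $\phi_t$ be the unit speed flow along $\cF^c$. The function $(x,t)\mapsto\rho(x,\phi_t(x))$ is continuous, so $\ell_k(x)=\operatorname{Leb}\{t:\rho(x,\phi_t(x))\leq\sigma^{-k}\}$ is Borel. As $H$ is uniformly continuous, $\inf\ell_k>0$. The endpoints of a lift of $I_k(x)$ are at distance at most $2\sigma^{-k}+2\sup\|H-\Id\|$, so quasi-isometry gives $\sup\ell_k<\infty$.
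\end{proof}

\section{Lengths and order along the center foliation: Proof of Theorem~\ref{t.main}}

We first use lengths to pass from center leaves to fibers of $\pi$. We then use the order on a fiber to pass from fibers to points.

\begin{Proposition}\label{p.one-fiber}
Let $\nu$ be an ergodic measure with $\lambda^c(f,\nu)\leq0$. There is a Borel set $\Lambda_1$ of full $\nu$-measure such that any two points of $\Lambda_1$ on the same center leaf belong to the same fiber of $\pi$.
\end{Proposition}

\begin{proof}
Consider the non-negative functions $u_k=\log(\ell_k/\ell_{k+1})$.

\begin{Claim}\label{c.ratio}
As $k\to+\infty$, the functions $u_k$ tend to $0$ in $\nu$-measure.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{c.ratio}]
We have $\ell_k(x)\to|\Gamma_x|$ for every $x$, and the Borel set $\{x:|\Gamma_x|>0\}$ is $f$-invariant. On this set $u_k\to0$ pointwise. By ergodicity, it remains to treat the case where $\ell_k\to0$ almost everywhere.

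Since $\nu$ is invariant, the bounded functions $\log\ell_k$ and $\log\ell_k\circ f$ have the same integral. Hence, by Lemma~\ref{l.segments},
$$\int u_k\ud\nu=\int\log\frac{\ell_k(f(x))}{\ell_{k+1}(x)}\ud\nu(x)=\int\log\frac{|f(I_{k+1}(x))|}{|I_{k+1}(x)|}\ud\nu(x).$$
The last quotient is the average of the positive continuous function $\|Df|_{E^c}\|$ over the segment $I_{k+1}(x)$, which shrinks to $x$ for almost every $x$. By bounded convergence,
$$\int u_k\ud\nu\longrightarrow\int\log\|Df|_{E^c}\|\ud\nu=\lambda^c(f,\nu)\leq0.$$
As $u_k\geq0$, it follows that $u_k\to0$ in $L^1(\nu)$, and therefore in measure.
\end{proof}

For each fixed $j\geq1$, the claim shows that $\log(\ell_{n-j}/\ell_{n+j})=u_{n-j}+\dots+u_{n+j-1}$ tends to $0$ in measure as $n\to+\infty$. So we can choose $n_j$ such that the set
$$B_j=\big\{x:\ \ell_{n_j-j}(x)\geq2\,\ell_{n_j+j}(x)\big\}$$
has measure less than $2^{-j}$. By the invariance of $\nu$ and the Borel--Cantelli lemma,
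$$\Lambda_1=\big\{x:\ f^{-n_j}(x)\notin B_j\text{ for all large }j\big\}$$
has full measure.

Suppose that $x,y\in\Lambda_1$ lie on the same center leaf and that $\rho(x,y)>0$. Take $j$ so large that
$$2\sigma^{-j}<\rho(x,y)<\sigma^j-\sigma^{-j}$$
and that, with $n=n_j$, neither $x'=f^{-n}(x)$ nor $y'=f^{-n}(y)$ belongs to $B_j$. Exchanging $x$ and $y$ if necessary, assume that $\ell_{n+j}(x')\leq\ell_{n+j}(y')$. By~\eqref{e.scale},
$$2\sigma^{-(n+j)}<\rho(x',y')<\sigma^{-(n-j)}-\sigma^{-(n+j)}.$$
The first inequality shows that $I_{n+j}(x')$ and $I_{n+j}(y')$ are disjoint, and the second that both lie in $I_{n-j}(x')$. Thus
$$\ell_{n-j}(x')\geq\ell_{n+j}(x')+\ell_{n+j}(y')\geq2\,\ell_{n+j}(x').$$
This means that $x'\in B_j$, a contradiction.
\end{proof}

What is left uses only the ergodicity of $\nu$.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\{\nu_x\}$ be the conditional measures of $\nu$ on the fibers of $\pi$. Since $f$ preserves $\nu$ and permutes the fibers, the uniqueness in Theorem~\ref{t.rokhlin} gives $f_*\nu_x=\nu_{f(x)}$ almost everywhere. Order each fiber by the orientation of $\cF^c$, and set
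$$g^-(x)=\nu_x\{y\in\Gamma_x:y<x\},\qquad g^+(x)=\nu_x\{y\in\Gamma_x:y>x\}.$$
These functions are Borel, because the set $\{(x,y):y\in\Gamma_x,\ y>x\}$ is a countable union of compact sets. Put $g=g^-$ if $f$ preserves the orientation of $\cF^c$, and $g=\min\{g^-,g^+\}$ if $f$ reverses it. In both cases $g\circ f=g$ almost everywhere, so $g$ is almost everywhere equal to a constant $c\geq0$.

We check that $c=0$. Choose $z$ such that $\nu_z(\Gamma_z)=1$ and $g=c$ holds $\nu_z$-almost everywhere. Let $a\in\Gamma_z$ be the smallest point of $\supp\nu_z$. If $a$ is an atom of $\nu_z$, then $c=g(a)=0$. Otherwise there are points $x>a$ in $\Gamma_z$, arbitrarily close to $a$, with $g(x)=c$. For these points $c\leq g^-(x)=\nu_z([a,x))$, which tends to $0$ as $x\to a$.

Almost every $x$ belongs to $\supp\nu_x$, since $\{x\in U:\nu_x(U)=0\}$ is a $\nu$-null Borel set for each $U$ in a countable basis of the topology. Hence the Borel set
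$$\Lambda_2=\big\{x:\ \nu_x(\Gamma_x)=1,\ x\in\supp\nu_x,\ g(x)=0\big\}$$
has full measure. A point $x\in\Lambda_2$ is the smallest or the largest point of $\supp\nu_x$, and it is the smallest one if $f$ preserves the orientation. As $\nu_x$ depends only on the fiber, $\Lambda_2$ has at most two points in each fiber, and at most one if $f$ preserves the orientation. With $\Lambda_1$ given by Proposition~\ref{p.one-fiber}, the set $\Lambda_1\cap\Lambda_2$ satisfies the conclusion of the theorem.
\end{proof}

\begin{Remark}
The function $x\mapsto\nu_x(\{x\})$ is invariant, hence almost everywhere constant. So either almost every $\nu_x$ is a Dirac mass, or almost every $\nu_x$ consists of two atoms of weight $1/2$, as was observed in~\cite{TZ}.
\end{Remark}

\end{document}
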